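\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sdim}{sdim}

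\title{Graded super duality via polynomial functors and compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Leonard's graded super duality theorem for general linear Lie superalgebras. The strongly equivariant equivalence is obtained by substituting an odd superspace for an even one in a polynomial functor. Uniqueness of the relevant tensor product categorifications, and existence and uniqueness of their Koszul graded lifts, follow from the case of finite intervals by the Nullstellensatz in countably many variables.
\end{abstract}

\section{Introduction}

Brundan's Kazhdan--Lusztig conjecture \cite{Br} and its parabolic variants relate categories $\cO$ for a general linear Lie superalgebra $\gl(H)$ to tensor products of exterior powers of the natural $\fsl_\Z$-module $V$ and its restricted dual $W$. For any such tensor product $T$, the two descriptions of the semi-infinite wedge space give an isomorphism
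\begin{equation}\label{comb}
T\otimes\bigwedge\nolimits^\infty V\cong T\otimes\bigwedge\nolimits^\infty W.
\end{equation}
Its two sides correspond to parabolic categories $\cO^{++}_0$ and $\cO^{++}_1$ for $\gl(H\oplus X)$, where $X$ is an infinite-dimensional superspace that is purely even or purely odd, respectively. Super duality says that these categories are equivalent. It was conjectured in \cite{CWZ,CW} and proved by Cheng and Lam \cite{CL}, who compare both sides with a third category and match extension groups; see \cite{CLW} for general $H$.

Leonard \cite{Le} strengthened this using the tensor product categorifications (TPCs) of Losev and Webster \cite{LW}. He proved that TPCs of \eqref{comb} are unique, that both categories $\cO^{++}_\epsilon$ are such TPCs, and hence that they are strongly equivariantly equivalent. He then showed that they have unique Koszul graded lifts and that the equivalence lifts. His proof adapts the theory of stable modules over a tower of cyclotomic Hecke algebras due to Brundan, Losev and Webster \cite{BLW}. It also builds projective covers as direct limits, and constructs the functors $E_j$ from two different direct systems which must then be compared.

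We prove all of these results (Theorems \ref{unique}, \ref{SD}, \ref{OTPC}, \ref{graded} and Corollary \ref{GSD}) from two observations.

The first is that a module for $\gl(U)$, $U=H\oplus X$, is the same as a superspace $M$ with an operator $\Omega$ on $M\otimes U$ satisfying one Hecke relation. If $M$ is polynomial over $\gl(X)$, this description uses only the tensor category of polynomial representations, which does not depend on the parity of $X$. This proves super duality, and equivariance is automatic because $\Omega$ defines the categorical action. The same description gives explicit formulas for $E$ and for enough projectives.

The second is that an equivalence of TPCs is a solution to countably many polynomial equations, any finitely many of which are visible in a finite subquotient. Over $\C$ such a system is solvable if its finite subsystems are. This replaces the theory of stable modules, both with and without gradings.

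Apart from Schur--Weyl duality and standard highest weight theory, we quote three finite-rank results, all of which are also used in \cite{Le}. They are stated as Theorems \ref{LWthm}, \ref{finO} and \ref{fingr}. The ungraded equivalence uses none of the three.

Several ingredients come from earlier work. The description of modules by $\Omega$ is the \emph{currying} of Sam and Snowden \cite{SS2}, who also point out that it gives specialization functors between parabolic categories $\cO$. Changing the parity of $X$ is the transpose duality of polynomial functors \cite{SS1}. Our $E$ is the usual derivative of a polynomial functor, used to categorify Fock space in \cite{HTY}. The finite subquotients come from \cite{BLW}, and Koszul gradings are assembled from finite rank in \cite{BLW} and \cite{ChL}. The Nullstellensatz we use is in \cite{La}. Wan \cite{Wa} has proved a related uniqueness theorem, for tensor products of Fock spaces, using a gluing construction.

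Section 2 fixes the combinatorics and Section 3 proves uniqueness of TPCs. Section 4, which needs only the definitions from Section 3, proves super duality and shows that $\cO^{++}_\epsilon$ is a TPC. Section 5 treats gradings.

\medskip\noindent\textbf{Conventions.} Categories and functors are $\C$-linear. A \emph{Schurian category} is an abelian category of finite length with enough projectives and injectives, whose simple objects have only scalar endomorphisms. Modules over superalgebras are supermodules, morphisms are even, and the sign rule is in force. A $\Delta$-flag is always finite.

\section{Combinatorics}

Fix integers $n_1,\dots,n_l\ge0$ and $c_1,\dots,c_l\in\{0,1\}$. A \emph{rank} $r$ is either $\infty$ or a positive integer at least as large as every $n_i$. Put $I_r=\{j\in\Z: |j|<r\}$ and $I_r^+=I_r\cup(I_r+1)$.

We use $01$-matrices $\lambda=(\lambda^i_j)$ with rows $1\le i\le l+1$ and columns $j\in\Z$. Let $\beta$ be the matrix with $\beta^i_j=c_i$ for $i\le l$, and with $\beta^{l+1}_j=1$ exactly when $j\le0$. Let $\Xi=\Xi_\infty$ consist of the $\lambda$ that differ from $\beta$ in exactly $n_i$ entries of row $i$ for $i\le l$, and in finitely many entries of the last row, with $\sum_j(\lambda^{l+1}_j-\beta^{l+1}_j)=0$. Let $\Xi_r$ be the subset of matrices agreeing with $\beta$ outside the columns $I_r^+$.

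Let $s^i_j$ interchange the entries $\lambda^i_j$ and $\lambda^i_{j+1}$, and put $m^i_j=m^i_j(\lambda)=\lambda^i_j-\lambda^i_{j+1}$. The space with basis $\{v_\lambda\}_{\lambda\in\Xi_r}$ is an $\fsl_{I_r}$-module via
\begin{equation}\label{action}
f_jv_\lambda=\sum_{i:\,m^i_j=1}v_{s^i_j\lambda},\qquad
e_jv_\lambda=\sum_{i:\,m^i_j=-1}v_{s^i_j\lambda}\qquad(j\in I_r).
\end{equation}
Let $V_r$ be the natural $\fsl_{I_r}$-module and $W_r$ its dual. Row $i\le l$ indexes a monomial in $\bigwedge^{n_i}V_r$ by its $1$s if $c_i=0$, and a monomial in $\bigwedge^{n_i}W_r$ by its $0$s if $c_i=1$. The last row can be read either way, as a monomial in $\bigwedge^rV_r$ or in $\bigwedge^rW_r$. For $r=\infty$ this is the isomorphism \eqref{comb}.

Put
\[
N_{k,h}(\lambda)=\sum_{i\le k}\sum_{j\le h}(\lambda^i_j-\beta^i_j).
\]
The Bruhat order on $\Xi$ is defined by $\lambda\le\mu$ if $N_{k,h}(\lambda)\ge N_{k,h}(\mu)$ for all $k,h$, with equality when $k=l+1$. Comparable matrices thus have the same column sums.

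\begin{lem}\label{ideals}
For finite $r$ there are lower sets $\Xi_r^<\subseteq\Xi_r^\le$ of $\Xi$, stable under the $s^i_j$ with $j\in I_r$, such that $\Xi_r=\Xi_r^\le\setminus\Xi_r^<$. In particular $\Xi$ is interval-finite.
\end{lem}
\begin{proof}
Each $N_{k,h}$ with $h\notin I_r$ takes a constant value $N^\circ_{k,h}$ on $\Xi_r$, and these equalities characterize $\Xi_r$. Define $\Xi_r^\le$ by the inequalities $N_{k,h}\ge N_{k,h}^\circ$ for $h\notin I_r$, and $\Xi_r^<$ by requiring also that one of them be strict. These sets are stable because $s^i_j$ changes $N_{k,h}$ only when $h=j$.
\end{proof}

\section{Tensor product categorifications}

\subsection{Definitions}

We follow \cite[\S\S2.4--2.6]{BLW}. A \emph{categorical $\fsl_{I_r}$-action} on a Schurian category consists of a functor $F$, a right adjoint $E$ that is also a left adjoint, and transformations $x\in\End F$ and $t\in\End F^2$ generating actions of the degenerate affine Hecke algebras on the powers of $F$. One requires $F=\bigoplus_{j\in I_r}F_j$, where $F_j$ is the generalized $j$-eigenspace of $x$. Then $E=\bigoplus E_j$ with $E_j$ right adjoint to $F_j$. The remaining axiom, on the Grothendieck group, follows from the condition in Definition \ref{TPC}.

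An equivalence $\mathbb G$ is \emph{strongly equivariant} if there is an isomorphism $F'\mathbb G\cong\mathbb GF$ compatible with $x$ and $t$. In both definitions $x,t$ may be replaced by the quiver Hecke generators $\xi:F_j\to F_j$ and $\tau:F_jF_k\to F_kF_j$.

\begin{defn}\label{TPC}
A \emph{TPC of rank $r$} is a Schurian highest weight category with poset $\Xi_r$ and a categorical $\fsl_{I_r}$-action, such that $E_j$ and $F_j$ preserve objects with $\Delta$-flags and act on the classes $[\Delta(\lambda)]=v_\lambda$ by \eqref{action}. An \emph{equivalence of TPCs} is a strongly equivariant equivalence with $\mathbb GL(\lambda)\cong L'(\lambda)$ for all $\lambda$.
\end{defn}

These are the TPCs of type $(\underline r,\underline\epsilon)$ in \cite{Le}, for either value of $\epsilon$.

\begin{thm}[\cite{LW}; see {\cite[Theorem 2.12]{BLW}}]\label{LWthm}
Any two TPCs of the same finite rank are equivalent.
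\end{thm}

\subsection{Reduction to finite intervals}

Let $\cC$ be a TPC, with projective covers $P(\lambda)$. A \emph{word} is a formal expression $w=G_k\cdots G_1\lambda$, where $k\ge0$ and each letter $G_i$ is some $E_j$ or $F_j$. It determines the projective object $P_w=G_k\cdots G_1P(\lambda)$.

The \emph{skeleton} $\cA$ of $\cC$ is the category with the words as objects and $\cA(w,w')=\Hom(P_w,P_{w'})$. It carries the endofunctors $E_j,F_j$, which prefix a letter. It also carries \emph{structure morphisms}: the components of $\xi$, $\tau$ and the unit and counit of $(F_j,E_j)$. We use the term skeleton for any category on the set of words with finite-dimensional morphism spaces and such data.

An \emph{isomorphism of skeleta} is a functor that is the identity on objects, is bijective on morphisms, commutes with all $E_j,F_j$, and preserves the structure morphisms. For a set $\cW$ of words, the restriction $\cA|_\cW$ is the full subcategory on $\cW$, with those data that do not lead out of $\cW$.

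\begin{lem}\label{skel}
Two TPCs are equivalent if and only if their skeleta are isomorphic.
\end{lem}
\begin{proof}
Let $\mathbb G$ be an equivalence. By uniqueness of adjoints, the isomorphisms $F_j'\mathbb G\cong\mathbb GF_j$ induce isomorphisms $E_j'\mathbb G\cong\mathbb GE_j$ compatible with units and counits. So a choice of isomorphisms $P'(\lambda)\cong\mathbb GP(\lambda)$ extends, letter by letter, to $P'_w\cong\mathbb GP_w$. Conjugating $\mathbb G$ by these gives an isomorphism of skeleta.

Conversely, $\cC$ is the category of finitely presented contravariant functors on $\cA$. Right exact functors and their natural transformations extend uniquely from $\cA$ to $\cC$. Hence an isomorphism of skeleta extends to an equivalence of TPCs.
\end{proof}

Let $r$ be smaller than the rank of $\cC$. Let $\cC_{\le r}$ and $\cC_{<r}$ be the Serre subcategories generated by the simples with labels in $\Xi_r^\le$ and $\Xi_r^<$, and put $\cC_r=\cC_{\le r}/\cC_{<r}$. Let $\cW_r$ be the set of words $G_k\cdots G_1\lambda$ whose letters are indexed by $I_r$ and for which all $\Delta$-sections of $P(\lambda)$ have labels in $\Xi_r$. In infinite rank, the sets $\cW_r$ increase and exhaust all words.

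\begin{lem}\label{window}
The category $\cC_r$ is a TPC of rank $r$, and the skeleta of $\cC$ and $\cC_r$ have the same restriction to $\cW_r$.
\end{lem}
\begin{proof}
By Lemma \ref{ideals}, $\cC_r$ is a highest weight category with standard objects $\Delta(\lambda)$, $\lambda\in\Xi_r$; see \cite[\S2.5]{BLW}. Let $j\in I_r$. Since $F_jL(\lambda)$ is a quotient of $F_j\Delta(\lambda)$, formula \eqref{action} and Lemma \ref{ideals} show that $F_j$ preserves both Serre subcategories. So does $E_j$. Thus the action and formula \eqref{action} descend to $\cC_r$.

For $w\in\cW_r$, all $\Delta$-sections of $P_w$ have labels in $\Xi_r$. Hence $P_w\in\cC_{\le r}$, and the exact functor $\Hom(P_w,-)$ vanishes on $\cC_{<r}$. Therefore $\Hom(P_w,-)$ is unchanged by passing to the quotient. In particular $P(\lambda)$ remains a projective cover for $\lambda\in\cW_r$.
\end{proof}

\subsection{Uniqueness}

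\begin{lem}[\cite{La}]\label{null}
A system of polynomial equations over $\C$ in countably many unknowns has a solution if every finite subsystem has one.
\end{lem}
\begin{proof}
The equations generate a proper ideal. The quotient by a maximal ideal containing it is a field of countable dimension over $\C$. An element $y\notin\C$ of this field would be transcendental, and would give uncountably many linearly independent elements $(y-c)^{-1}$, $c\in\C$. So the field is $\C$.
\end{proof}

\begin{prop}\label{compact}
Two skeleta whose restrictions to every finite set of words are isomorphic are themselves isomorphic.
\end{prop}
\begin{proof}
Take as unknowns the matrix entries of linear maps $g:\cA(w,w')\to\cA'(w,w')$ and of maps in the opposite direction, for the countably many pairs of words. We require that these maps be mutually inverse, and that $g$ preserve identities, composition, the functors $E_j,F_j$ and the structure morphisms. Tested on bases, these conditions are polynomial equations, each involving finitely many words. Apply Lemma \ref{null}.
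\end{proof}

\begin{thm}\label{unique}
Any two TPCs of rank $\infty$ are equivalent.
\end{thm}
\begin{proof}
Call them $\cC$ and $\cC'$. A finite set of words lies in $\cW_r\cap\cW_r'$ for some $r$. By Lemma \ref{window} and Theorem \ref{LWthm}, $\cC_r$ and $\cC'_r$ are equivalent TPCs. By Lemmas \ref{skel} and \ref{window}, the skeleta of $\cC$ and $\cC'$ then have isomorphic restrictions to the given set. Apply Proposition \ref{compact} and Lemma \ref{skel}.
\end{proof}

\section{Categories $\cO$}

\subsection{Set up}

Put $n=\sum n_i$. Let $H$ be the superspace with basis $u_1,\dots,u_n$, divided into consecutive blocks of sizes $n_i$ and parities $c_i$. Let $X$ be a superspace with a finite or countable homogeneous basis $u_{n+1},u_{n+2},\dots$, and write $p_a$ for the parity of $u_a$. Put $U=H\oplus X$, and let $\g=\g_X=\gl(U)$ be the span of the matrix units $e_{ab}$. We use the upper triangular Borel subalgebra, and the basis $\delta_a$ of weights with $(\delta_a,\delta_b)=(-1)^{p_a}\delta_{ab}$. Let $X_0=\C^{\infty|0}$ and $X_1=\C^{0|\infty}$.

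For a partition $\pi$ let $S_\pi$ be the Schur functor. Schur--Weyl duality \cite{Se,BR} says that the nonzero $S_\pi X$ are pairwise non-isomorphic simple $\gl(X)$-modules with scalar endomorphisms, and that $S_\pi\C^{p|q}\ne0$ exactly when $\pi_{p+1}\le q$. If $X$ is infinite-dimensional then $\End_{\gl(X)}(X^{\otimes d})$ is the group algebra of the symmetric group. The highest weight of $S_\pi X_0$ is $\pi$, and that of $S_\pi X_1$ is the transpose $\pi'$.

Let $\Pol(X)$ be the category of \emph{polynomial} $\gl(X)$-modules $\bigoplus_\pi A_\pi\otimes S_\pi X$, where the $A_\pi$ are superspaces. They are graded by the degree $|\pi|$. Let $\cR(X)$ be the category of integral weight $\g$-modules that are polynomial over $\gl(X)$, in which the weight space for $\sum\lambda_a\delta_a$ has parity $\sum\lambda_ap_a$. Fixing parities in this way is equivalent to allowing all morphisms, as in \cite{Le}; see \cite[\S2.5]{CL}.

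Write $\g=\g^{-1}\oplus\g^0\oplus\g^1$, where $\g^0=\gl(H)\oplus\gl(X)$ and $\g^1=X\otimes H^*$. Then $\g^k$ shifts degree by $k$. Let $\Ind$ denote induction from $\g^0\oplus\g^{-1}$ to $\g$, with $\g^{-1}$ acting by zero on $\g^0$-modules.

Let $\Delta_H(\alpha)$ be the parabolic Verma modules of $\gl(H)$ for the Levi subalgebra $\bigoplus\gl_{n_i}$, with $\alpha$ integral and dominant for it. For $\lambda=(\alpha,\pi)$, the parabolic Verma module of $\g$ is
\begin{equation}\label{verma}
\Delta_X(\lambda)=\Ind\bigl(\Delta_H(\alpha)\otimes S_\pi X\bigr)\cong\Sym(X\otimes H^*)\otimes\Delta_H(\alpha)\otimes S_\pi X,
\end{equation}
where the isomorphism is one of $\g^0$-modules. When nonzero, it has a simple head $L_X(\lambda)$.

Define $\rho$ by $(\rho,\delta_a)=\sdim H+p_a-\sum_{b<a}(-1)^{p_b}$. For $X=X_\epsilon$, the usual label in $\Xi$ of a highest weight $\gamma$ is obtained by marking in row $i$ the positions $(\gamma+\rho,\delta_a)$, for $a$ in the $i$th block. The marks are $1$s for an even block and $0$s for an odd one. For $\Delta_X(\alpha,\pi)$ the first $l$ rows do not depend on $\epsilon$. The last row has $1$s at the positions $\pi_k+1-k$ if $\epsilon=0$, and $0$s at the positions $k-\pi'_k$ if $\epsilon=1$. These two sets are complementary in $\Z$ \cite[I.(1.7)]{Ma}. So the pairs $(\alpha,\pi)$ are identified with $\Xi$, in the same way for both $\epsilon$.

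The category $\cO^{++}_\epsilon$ of \cite{Le} consists of the weight modules for $\g_{X_\epsilon}$ of finite length, with composition factors $L(\lambda)$, $\lambda\in\Xi$, that are locally finite over the finite-rank parabolic subalgebras. \emph{It is the Serre subcategory of $\cR(X_\epsilon)$ generated by the $L(\lambda)$.}

Indeed, local finiteness passes to extensions, so we need only see that $M\in\cO^{++}_\epsilon$ is polynomial. A weight vector has weight supported on $u_1,\dots,u_{n+r}$ for some $r$, and generates a semisimple module for $\gl_r\subset\gl(X)$. The highest weight vectors of that module are highest for all of $\gl(X)$, because the $\gl(X)$-weights of $M$ have no negative coordinates. By complete reducibility for the larger $\gl_{r'}$, each of them generates some $S_\pi X$.

For $M\in\cR(X)$ put $FM=M\otimes U$. Let $t$ be the flip of $U\otimes U$, and let
\begin{equation}\label{omega}
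\Omega=\sum_{a,b}(-1)^{p_b}e_{ab}\otimes e_{ba}\in\End_\g(M\otimes U),\qquad x=\Omega+\sdim H.
\end{equation}
The sum is finite on each vector, since $e_{ab}$ kills a given vector of $M$ for all $a$ once $b\gg0$. The constant in $x$ only renumbers the $F_j$, so as to agree with $\rho$. By the tensor identity and Pieri's rule, $F\Delta(\lambda)$ has a $\Delta$-flag for $X=X_\epsilon$.

\subsection{Super duality}

Let $X$ be infinite-dimensional and $Y$ arbitrary. Morphisms between tensor powers of $X$ are, uniquely, linear combinations of permutations, and these also act on tensor powers of $Y$. Hence there is an exact symmetric monoidal functor
\[
\Phi=\Phi_{X,Y}:\Pol(X)\to\Pol(Y),\qquad \bigoplus A_\pi\otimes S_\pi X\mapsto\bigoplus A_\pi\otimes S_\pi Y.
\]
It is an equivalence if $Y$ is infinite-dimensional.

The next lemma, which holds for any $X$, is a form of currying \cite{SS2}. On $M\otimes U\otimes U$ write $\Omega_1=\Omega\otimes1$ and $\Omega_2=t\Omega_1t$. Let $\Omega^X_M$ be the analogue of $\Omega$ for $\gl(X)$, acting on $M\otimes X$.

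\begin{lem}\label{curry}
Let $M\in\Pol(X)$. Formula \eqref{omega} gives a bijection between extensions of the $\gl(X)$-action to $\g$ and endomorphisms $\Omega$ of $M\otimes U$ in $\Pol(X)$ such that
\begin{itemize}
\item[(a)] $\Omega_1$ commutes with $\Omega_2+t$;
\item[(b)] the component $M\otimes X\to M\otimes X$ of $\Omega$ is $\Omega^X_M$.
\end{itemize}
A morphism in $\Pol(X)$ is $\g$-linear if and only if it intertwines the operators $\Omega$.
\end{lem}
\begin{proof}
Any even operator on $M\otimes U$ is uniquely $\Omega=\sum(-1)^{p_b}\theta(e_{ab})\otimes e_{ba}$ for an even linear map $\theta:\g\to\End_\C M$. Since $t=\sum(-1)^{p_b}e_{ab}\otimes e_{ba}$, we have
\begin{equation}\label{FM}
\Omega_2+t=\sum(-1)^{p_b}\bigl(\theta(e_{ab})\otimes1+1\otimes e_{ab}\bigr)\otimes e_{ba}.
\end{equation}
So (a) says that $\Omega$ commutes with $\theta(y)\otimes1+1\otimes y$ for all $y\in\g$. By invariance of $t$,
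\[
[\theta(y)\otimes1+1\otimes y,\Omega]=\sum(-1)^{p_b}\bigl([\theta(y),\theta(e_{ab})]-\theta([y,e_{ab}])\bigr)\otimes e_{ba}.
\]
Thus (a) says that $\theta$ is a representation, and (b) says that it extends the given one. The last assertion follows by comparing coefficients of $e_{ba}$.
\end{proof}

\begin{prop}\label{subst}
The functor $\Phi$ lifts to an exact functor $\cR(X)\to\cR(Y)$, which is an equivalence if $Y$ is infinite-dimensional. There is an isomorphism $\Phi F\cong F\Phi$ compatible with $x$ and $t$, and $\Phi\Delta_X(\lambda)\cong\Delta_Y(\lambda)$.
\end{prop}
\begin{proof}
The operator $\Omega^X_M$ is natural in $M$, and for $M=X^{\otimes d}$ it is the sum of the transpositions $(i\;\,d{+}1)$, $i\le d$. So $\Phi$ takes it to $\Omega^Y_{\Phi M}$. Conditions (a) and (b) are therefore preserved by $\Phi$, and reflected by it when it is an equivalence. The action of $\gl(H)$ on the spaces $A_\pi$ is unchanged, so the conditions on weights and parities are unaffected. This gives the lift.

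By \eqref{FM}, the module $FM$ corresponds to the operator $\Omega_2+t$. Hence the monoidal structure of $\Phi$ gives an isomorphism of $\g_Y$-modules $\Phi(M\otimes(H\oplus X))\cong\Phi M\otimes(H\oplus Y)$. It respects $\Omega$ and $t$ by construction.

Let $M=\Delta_X(\alpha,\pi)$. By \eqref{verma}, $\Phi M$ and $\Delta_Y(\alpha,\pi)$ have the same finite weight multiplicities, and the same part of lowest degree $|\pi|$. Reciprocity gives a map $\Delta_Y(\alpha,\pi)\to\Phi M$. The action map $\g^1\otimes M^d\to M^{d+1}$ is onto for $d\ge|\pi|$. It is obtained from the component $M\otimes X\to M\otimes H$ of $\Omega$ by dualizing $H$, so the same surjectivity holds in $\Phi M$. Thus our map is surjective, hence bijective.
\end{proof}

\begin{cor}\label{length}
For $X=X_\epsilon$, every $\Delta(\lambda)$ lies in $\cO^{++}_\epsilon$, and $F$ preserves $\cO^{++}_\epsilon$.
\end{cor}
\begin{proof}
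By \eqref{verma} and the Cauchy and Pieri rules, every $S_\sigma X$ occurring in $\Delta(\alpha,\pi)$ has $\sigma_{p+1}\le n$, where $p=n+|\pi|$. So for $Y=\C^{p|n}$ the functor $\Phi$ kills no nonzero subquotient of $\Delta(\alpha,\pi)$. But $\Delta_Y(\alpha,\pi)$ is a highest weight module for a finite-dimensional general linear Lie superalgebra, and so has finite length. Hence so does $\Delta(\alpha,\pi)$. Its simple subquotients are highest weight modules, integrable over the Levi subalgebra and polynomial over $\gl(X)$, so they are among the $L(\mu)$. Finally, $FL(\lambda)$ is a quotient of $F\Delta(\lambda)$, which has a $\Delta$-flag.
\end{proof}

\begin{thm}[Super duality]\label{SD}
The functor $\mathbb S=\Phi_{X_0,X_1}$ is a strongly equivariant equivalence $\cO^{++}_0\to\cO^{++}_1$, with $\mathbb S\Delta(\lambda)\cong\Delta(\lambda)$ and $\mathbb SL(\lambda)\cong L(\lambda)$.
\end{thm}
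\begin{proof}
By Proposition \ref{subst} it is an equivalence $\cR(X_0)\to\cR(X_1)$ compatible with $F,x,t$. It matches the parabolic Verma modules, hence their heads, hence the Serre subcategories generated by these.
\end{proof}

\subsection{Categorical action}

In view of Theorem \ref{SD} we now take $X=X_0$ and write $\cO^{++}=\cO^{++}_0$. Let $\vee$ be the usual duality on modules with finite-dimensional weight spaces, and put $\nabla(\lambda)=\Delta(\lambda)^\vee$. Duality fixes the simples and commutes with $F$.

Suppose that $Y\subseteq X$ is spanned by some of the basis vectors. The inclusions $S_\pi Y\subseteq S_\pi X$ are natural and monoidal. So $\Phi_{X,Y}M$ is the sum of the weight spaces of $M$ supported on $H\oplus Y$, with the restricted action. Such a \emph{truncation} commutes with duality.

Let $X^+=X\oplus\C z$ with $z$ even, and put $M^+=\Phi_{X,X^+}M$. The functor $M\mapsto M^+$ is inverse to truncation from $X^+$ to $X$. So it commutes with duality, and $M$ is the kernel of $e_{zz}$ on $M^+$. Define
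\[
EM=\{v\in M^+: e_{zz}v=v\}.
\]
This is an exact endofunctor of $\cR(X)$ commuting with duality.

\begin{prop}\label{adj}
The module $E\Delta(\lambda)$ has a $\Delta$-flag, so $E$ preserves $\cO^{++}$. On $\cO^{++}$ it is both right and left adjoint to $F$.
\end{prop}
\begin{proof}
Write out $\Delta(\alpha,\pi)^+=\Delta_{X^+}(\alpha,\pi)$ by \eqref{verma}. The PBW theorem gives $E\Delta(\alpha,\pi)=\Ind B$, where
\[
B=\bigl(\Delta_H(\alpha)\otimes(S_\pi X^+)_{e_{zz}=1}\bigr)\oplus\bigl((z\otimes H^*)\otimes\Delta_H(\alpha)\otimes S_\pi X\bigr).
\]
Here $\g^{-1}$ kills the first summand and maps the second into the first. The module $(S_\pi X^+)_{e_{zz}=1}$ is the sum of the $S_\sigma X$ obtained by removing a box from $\pi$, and $H^*\otimes\Delta_H(\alpha)$ has a flag of parabolic Verma modules. This gives the $\Delta$-flag.

The map $u_a\mapsto e_{az}$ is $\g$-equivariant, so there is a natural map
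\[
\Hom(M',EM)\to\Hom(M'\otimes U,M),\qquad g\mapsto\bigl(v\otimes u_a\mapsto(-1)^{|v|p_a}e_{az}g(v)\bigr).
\]
It is surjective: $f$ is the image of $g(v)=f^+(v\otimes z)$, because $e_{az}v=0$ for $v\in M'$. It is injective: given a weight vector $v$, choose $a>n$ with $e_{aa}v=0$. Then $e_{za}g(v)=0$, so
\[
e_{za}e_{az}g(v)=(e_{zz}-e_{aa})g(v)=g(v).
\]
Thus $E$ is right adjoint to $F$. Both functors commute with duality, so $E$ is also left adjoint to $F$.
\end{proof}

\subsection{Highest weight structure}

\begin{thm}[{\cite[Theorem 3.10]{BLW}}]\label{finO}
Let $Y=\C^{r|0}$ with $0\le r<\infty$. The integral parabolic category $\cO$ of $\g_Y$ for the Levi subalgebra $\bigoplus\gl_{n_i}\oplus\gl_r$ is a Schurian highest weight category for the Bruhat order. Its standard objects are the parabolic Verma modules. The data $F,x,t$ define a categorical $\fsl_\Z$-action, which acts on their classes by \eqref{action}.
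\end{thm}

In this statement the last row of the label of $(\alpha,\pi)$ has $1$s only at the positions $\pi_k+1-k$ with $k\le r$. This does not affect differences of labels, so the order agrees with that of $\Xi$. We have translated the column numbering of \cite{BLW} by $\sdim H$.

\begin{thm}\label{OTPC}
With the data $F,x,t$, both $\cO^{++}_0$ and $\cO^{++}_1$ are TPCs of rank $\infty$.
\end{thm}
\begin{proof}
By Theorem \ref{SD} it suffices to treat $\cO^{++}=\cO_0^{++}$.

\emph{Projectives.} Let $P_H(\alpha)$ be the projective cover of $\Delta_H(\alpha)$ in the parabolic category $\cO$ of $\gl(H)$, with $\gl(X)$ acting by zero. The module $\Ind P_H(\alpha)$ has a $\Delta$-flag. It represents the exact functor $M\mapsto\Hom_{\gl(H)}(P_H(\alpha),M^0)$, where $M^0$ is the part of degree zero, so it is projective. By Proposition \ref{adj},
\[
F^d\Ind P_H(\alpha)\cong\Ind\bigl(P_H(\alpha)\otimes U^{\otimes d}\bigr)
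\]
is projective too, and it has a $\Delta$-flag. Since $U/H=X$, it surjects onto $\Delta(\alpha,\pi)$ whenever $|\pi|=d$. So there are enough projectives, and by duality enough injectives.

\emph{Order.} The usual arguments with vectors of maximal weight \cite[Chapter 3]{Hu} apply. They show that summands of modules with $\Delta$-flags have $\Delta$-flags, that $\dim\Hom(\Delta(\lambda),\nabla(\mu))=\delta_{\lambda\mu}$, and that $\Ext^1(\Delta(\lambda),\nabla(\mu))=0$. Hence $P(\lambda)$ has a $\Delta$-flag with
\[
(P(\lambda):\Delta(\mu))=[\Delta(\mu):L(\lambda)].
\]
Each simple is the image of a map $\Delta(\kappa)\to\nabla(\kappa)$, so truncation to $Y=\C^{r|0}$ sends it to $L_Y(\kappa)$ or to zero. The multiplicity above is thus $[\Delta_Y(\mu):L_Y(\lambda)]$ for large $r$. By Theorem \ref{finO} it vanishes unless $\lambda\le\mu$, and it is $1$ for $\lambda=\mu$. So $\cO^{++}$ is a highest weight category with poset $\Xi$.

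\emph{Action.} The Hecke relations follow from Lemma \ref{curry}(a) and \eqref{FM}. Truncation commutes with $F$ and $x$, and for large $r$ it kills no section of $F\Delta(\lambda)$. By Theorem \ref{finO}, the eigenvalues of $x$ are therefore integers and $[F_j\Delta(\lambda)]=f_jv_\lambda$. Next, $E_j\Delta(\lambda)$ has a $\Delta$-flag and $E_j\nabla(\lambda)$ has a $\nabla$-flag, by Proposition \ref{adj} and duality. By adjunction,
\[
(E_j\nabla(\lambda):\nabla(\mu))=\dim\Hom(F_j\Delta(\mu),\nabla(\lambda))=(F_j\Delta(\mu):\Delta(\lambda)).
\]
Since $\Delta(\kappa)$ and $\nabla(\kappa)$ have the same composition factors for every $\kappa$, this gives $[E_j\Delta(\lambda)]=e_jv_\lambda$.
\end{proof}

\section{Graded lifts}

We recall the definitions of \cite[Section 5]{BLW}. Let $\cG$ be a graded abelian category with shift $Q$. Let $\widehat\cG$ have the same objects, and morphism spaces $\bigoplus_k\Hom(Q^kM,M')$. A graded lift of a Schurian category $\cC$ is such a $\cG$ with a fully faithful functor $\nu:\widehat\cG\to\cC$ that is dense on projectives and satisfies $\nu\widehat Q\cong\nu$.

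If $\cC$ is a TPC, then by a \emph{graded lift} we always mean one that is a $U_q\fsl_{I_r}$-TPC \cite[Definition 5.9]{BLW} lifting the given structure. Explicitly, the simples have distinguished lifts $L(\lambda)$, which determine lifts of $P(\lambda)$ and $\Delta(\lambda)$. Let $K_j$ be the shift by $\sum_im^i_j(\lambda)$ on the block of $L(\lambda)$. The requirements are as follows.
\begin{itemize}
\item[(G1)] The functors $E_j,F_j$ have graded lifts for which $\xi$ has degree $2$, $\tau:F_jF_k\to F_kF_j$ has degree $-\alpha_j\cdot\alpha_k$ (the $\alpha_j$ being the simple roots), and the given adjunction makes $QE_jK_j$ right adjoint to $F_j$.
\item[(G2)] The functor $QF_jK_j^{-1}$ is right adjoint to $E_j$.
\item[(G3)] The functors $E_j,F_j$ preserve graded $\Delta$-flags. They act on the classes $[\Delta(\lambda)]$ by \eqref{action}, with the $i$th term multiplied by $q^{\sum_{k>i}m^k_j}$ for $f_j$ and by $q^{-\sum_{k<i}m^k_j}$ for $e_j$.
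\end{itemize}
The lift is \emph{Koszul} if each $L(\lambda)$ has a projective resolution whose $k$th term is a sum of objects $Q^kP(\mu)$.

\begin{thm}[{\cite[Theorem 5.11 and Section 5]{BLW}}]\label{fingr}
Let $\cC$ be a TPC of finite rank.
\begin{itemize}
\item[(i)] $\cC$ has a graded lift, and it is Koszul.
\item[(ii)] For graded lifts $(\cG,\nu)$ and $(\cG',\nu')$ there is a strongly equivariant graded equivalence $\mathbb G:\cG\to\cG'$ with $\nu'\widehat{\mathbb G}\cong\nu$ and $\mathbb GL(\lambda)\cong L'(\lambda)$.
\end{itemize}
\end{thm}

The Koszulity here goes back to \cite{BGS,Ba}.

A graded lift $\cG$ gives a grading on the skeleton $\cA$ of $\cC$, and $\cG$ is recovered as the category of finitely presented graded functors on $\cA$. Lemmas \ref{skel} and \ref{window} hold with gradings, by the same proofs. In particular, the subquotient of $\cG$ defined by $\Xi_r$ is a graded lift of $\cC_r$, with the same graded skeleton on $\cW_r$.

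\begin{thm}\label{graded}
Statements \textup{(i)} and \textup{(ii)} hold for every TPC $\cC$ of rank $\infty$.
\end{thm}
\begin{proof}
\emph{Uniqueness.} Two lifts give two gradings on $\cA$. An equivalence as in (ii) amounts to an automorphism $g$ of the skeleton taking the first grading to the second, together with invertible elements $y_w\in\cA(w,w)$ such that
\[
g(f)\,y_w=y_{w'}f\qquad\text{for all }f\in\cA(w,w').
\]
The $y_w$ are the components of the isomorphism $\nu\cong\nu'\widehat{\mathbb G}$. These conditions are polynomial equations in $g$, the $y_w$ and their inverses. Theorem \ref{fingr}(ii), applied to the two resulting lifts of $\cC_r$, solves the equations that involve only words of $\cW_r$. Lemma \ref{null} solves them all.

\emph{Construction.} For each finite $r$ choose a graded lift $\cG_r$ of $\cC_r$, and let $\cB_r$ be its graded skeleton restricted to $\cW_r$. By Theorems \ref{LWthm} and \ref{fingr}(ii), the rank $r$ subquotient of $\cG_{r+1}$ is equivalent to $\cG_r$. So we may choose graded isomorphisms $\cB_r\cong\cB_{r+1}|_{\cW_r}$. The union of the $\cB_r$ along them is a graded skeleton $\cB$.

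Forgetting gradings, $\cB|_{\cW_r}\cong\cA|_{\cW_r}$ for all $r$ by Lemma \ref{window}. Hence $\cB\cong\cA$ by Proposition \ref{compact}. Transporting the grading to $\cA$, we obtain graded isomorphisms
\begin{equation}\label{local}
\cA|_{\cW_r}\cong\cB_r\qquad\text{for every finite }r.
\end{equation}

Let $\cG$ be the category of graded contravariant functors on $\cA$ whose underlying functors lie in $\cC$, and let $\nu$ forget the grading. It is a graded lift of the underlying category of $\cC$. The representable functors are graded lifts of the $P_w$. Let $L(\lambda)$ be the head of $P(\lambda)$, and let $\Delta(\lambda)$ be the cokernel of the sum of a homogeneous basis of the maps $P(\mu)\to P(\lambda)$, $\mu>\lambda$.

\emph{Axioms \textup{(G1)} and \textup{(G2)}.} By \eqref{local}, the functors $E_j,F_j$ preserve degrees on $\cA$ and the structure morphisms have the required degrees. So they extend to $\cG$ and satisfy (G1). For (G2), take as unknowns the components, at all words, of a unit and a counit of the required degrees. Naturality and the triangle identities are polynomial equations. Any finitely many can be solved by \eqref{local}, so Lemma \ref{null} applies.

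\emph{Comparing complexes.} Take a bounded complex in $\cG$ whose terms are finite sums of shifts of objects $P_w$. Choose $r$ so large that $\cW_r$ contains these words and the labels of all composition factors of the terms. Then \eqref{local} gives a corresponding complex in $\cG_r$. \emph{The homology objects of the two complexes have the same graded composition factors.} Indeed, in both categories only labels $\kappa\in\cW_r$ occur, and their multiplicities are computed by applying $\Hom(Q^kP(\kappa),-)$, which \eqref{local} preserves.

\emph{Axiom \textup{(G3)}.} A graded object $M$ with an ungraded $\Delta$-flag has a graded one. For if $\mu$ is a maximal label in the flag, the trace of $P(\mu)$ in $M$ is a sum of shifts of $\Delta(\mu)$, and we continue with the quotient. Now compare the defining presentations of the $\Delta(\lambda)$, and their images under $E_j$ and $F_j$. This shows that $\Delta(\lambda)$, $E_j\Delta(\lambda)$ and $F_j\Delta(\lambda)$ have the same graded composition factors in $\cG$ as in $\cG_r$, for large $r$. The formulas in (G3) involve only columns $j$ and $j+1$, so they pass from $\cG_r$ to $\cG$.

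\emph{Koszulity.} Take the terms $P^{k+1}\to\dots\to P^0$ of the minimal projective resolution of $L(\lambda)$ in $\cG$. For large $r$, the corresponding complex in $\cG_r$ has cokernel $L(\lambda)$ and is exact at $P^1,\dots,P^k$. It is minimal, since no component of a differential between indecomposable summands is invertible. So it agrees with the minimal resolution of $L(\lambda)$ in $\cG_r$ up to the term $P^k$. By Theorem \ref{fingr}(i), $P^k$ is a sum of objects $Q^kP(\mu)$.
\end{proof}

\begin{cor}[Graded super duality]\label{GSD}
For $\epsilon\in\{0,1\}$, the TPC $\cO^{++}_\epsilon$ has a graded lift $({}^{\mathrm{gr}}\cO^{++}_\epsilon,\nu_\epsilon)$, which is Koszul and is unique in the sense of \textup{(ii)}. There is a strongly equivariant graded equivalence
\[
{}^{\mathrm{gr}}\mathbb S:{}^{\mathrm{gr}}\cO^{++}_0\longrightarrow{}^{\mathrm{gr}}\cO^{++}_1
\]
with $\nu_1\circ\widehat{{}^{\mathrm{gr}}\mathbb S}\cong\mathbb S\circ\nu_0$ and ${}^{\mathrm{gr}}\mathbb S\,L(\lambda)\cong L(\lambda)$ for all $\lambda\in\Xi$.
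\end{cor}
\begin{proof}
The first statement follows from Theorems \ref{OTPC} and \ref{graded}. By Theorem \ref{SD}, the pair $({}^{\mathrm{gr}}\cO^{++}_0,\mathbb S\circ\nu_0)$ is a graded lift of $\cO^{++}_1$. Uniqueness in Theorem \ref{graded} now gives ${}^{\mathrm{gr}}\mathbb S$.
\end{proof}

\end{document}
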